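\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{Large induced trees in graphs without short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{claim*}{Claim}

\begin{document}
\maketitle

\begin{abstract}
  We study how large an induced tree must exist in a connected graph with $n$ vertices and girth at least $g$. For $g=4$ this is a problem of Erd\H{o}s, Saks, and S\'os, and the answer is known to have order $\sqrt{n}$. No higher order of growth seems to have been known for any fixed $g$. We prove that the answer is $n^{1-\Theta(1/g)}$, and that for graphs with no $K_h$-minor, where $h \geq 4$ is fixed, it is $n^{1-\Theta(1/(g \log g))}$. Both lower bounds remain true if one counts only the vertices of an arbitrary prescribed set.
\end{abstract}

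\section{Introduction}

Write $t(G)$ for the order of a largest induced tree in a graph $G$. In 1986, Erd\H{o}s, Saks, and S\'os \cite{ESS} began to investigate which kinds of sparseness force this parameter to be large in a connected graph. They found that the obvious conditions do very little. A connected $n$-vertex graph can have $t(G)=O(\log n)$ even if it is $K_4$-free and has bounded degree. For triangle-free graphs, their lower and upper bounds were exponentially far apart.

Matou\v{s}ek and \v{S}\'amal \cite{MS} raised the lower bound for triangle-free graphs to $e^{c\sqrt{\log n}}$, and constructed connected bipartite graphs with $t(G)=O(\sqrt{n})$. Fox, Loh, and Sudakov \cite{FLS} then proved that $t(G) \geq \sqrt{n}$ for all connected triangle-free graphs, and Pfender \cite{P} improved the constant factor.

The examples of Matou\v{s}ek and \v{S}\'amal are made of complete bipartite graphs, and so they leave open what happens when further short cycles are forbidden. Let $\tau(n,g)$ be the least value of $t(G)$ among connected $n$-vertex graphs of girth at least $g$. As far as we know, the best lower bound on $\tau(n,g)$ for each fixed $g$ has been the one of order $\sqrt n$ inherited from the triangle-free case.

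Upper bounds come from composing a graph with itself, a device also used in \cite{MS}. Let $F$ be a connected graph on $N \geq 2$ vertices, and let $F_0$ be a single vertex. To build $F_j$, take $N$ disjoint copies of $F_{j-1}$, select one vertex in each, and place a copy of $F$ on the selected vertices. Then $F_j$ has $N^j$ vertices and the same girth as $F$. An induced tree which meets several copies of $F_{j-1}$ contains their selected vertices, and these induce a tree in $F$. Hence $t(F_j) \leq t(F)^j$. Passing to connected induced subgraphs, we obtain for every $n$ a connected $n$-vertex graph $G$, of girth no smaller than that of $F$, with
\begin{equation}
  \label{eq:product}
  t(G) \ \leq \ t(F) \cdot n^{\log t(F)/\log N}.
\end{equation}
By a theorem of Erd\H{o}s and Sachs \cite{ES}, there is a connected cubic graph $F$ of girth at least $g$ with $N < 2^{g+1}$ vertices. An induced tree of order $s$ in $F$ sends $s+2$ edges to the other $N-s$ vertices, so $t(F) < 3N/4$. It follows that $\tau(n,g) \leq n^{1-1/(4g)}$ once $n$ is large in terms of $g$.

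Our first theorem shows that this is the correct form of the answer. Only the constant in the exponent remains undetermined.

\begin{theorem}
  \label{thm:girth}
  Let $G$ be a connected graph of girth at least $g$, and let $A$ be a nonempty set of its vertices. Then some induced tree of $G$ contains at least $|A|^{1-74/g}$ vertices of $A$. In particular, $\tau(n,g) \geq n^{1-74/g}$.
\end{theorem}

If we take $F$ to be a cycle of length $g$, then the graphs in (\ref{eq:product}) are outerplanar, and they satisfy $t(G) \leq n^{1-1/(g \log g)}$ for large $n$. Our second theorem says that among graphs with an excluded minor, these examples are the worst ones, again up to the constant in the exponent.

\begin{theorem}
  \label{thm:minor}
  For each $h$ there is a constant $C_h$ with the following property. If $G$ is a connected graph of girth at least $g$ with no $K_h$-minor, and $A$ is a nonempty set of its vertices, then some induced tree of $G$ contains at least $|A|^{1-C_h/(g \log g)}$ vertices of $A$.
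\end{theorem}

The difficulty in both theorems lies in keeping the subgraph connected. A graph of girth $g$ is $O(n^{O(1/g)})$-degenerate by the Moore bound, so it has an independent set, and hence an induced \emph{forest}, of order $\Omega(n^{1-O(1/g)})$. The random construction of Erd\H{o}s \cite{E} shows that this cannot be improved beyond the constant in the exponent. Theorem \ref{thm:girth} thus says that trees and forests obey bounds of the same shape. With an excluded minor the two problems separate, since there is then always an induced forest of linear size.

Induced trees and girth have met in several other settings. Ferudun \cite{F}, in settling conjectures of the program Graffiti.pc, proved bounds such as $t(G) \geq \Delta+g-3$ for connected graphs with maximum degree $\Delta$ and finite girth $g \geq 4$. Hoppen and Wormald \cite{HW} studied induced forests in regular graphs of large girth, and Gir\~ao and Hurley \cite{GH} embedded induced trees in sparse expanding graphs. Induced trees through prescribed vertices are the subject of the three-in-a-tree theorem of Chudnovsky and Seymour \cite{CS}. Liu and Trotignon \cite{LT} determined when $k$ given vertices lie in an induced tree, provided that the girth is at least $k$. Theorem \ref{thm:girth} tells us how many of the given vertices can be reached when their number is arbitrarily large compared with the girth.

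In Section \ref{sec:girth} we derive Theorem \ref{thm:girth} from a lemma on splitting a graph around a small subtree. That lemma is proved in Section \ref{sec:main-lemma}. Section \ref{sec:minor} contains the proof of Theorem \ref{thm:minor}, and we finish with some remarks and questions. Graphs are finite and simple, $g \geq 3$, and logarithms are natural. We do not distinguish between a set of vertices and the subgraph that it induces.

\section{Graphs of large girth}
\label{sec:girth}

For $g \leq 74$, a single vertex of $A$ satisfies Theorem \ref{thm:girth}. So we assume that $g>74$, and set
\begin{displaymath}
  m=\lfloor g/37 \rfloor \geq 2, \qquad \epsilon = 1/m \leq 74/g, \qquad \gamma = 1-\epsilon, \qquad R=9m.
\end{displaymath}
Since $g \geq 4R+2$, every ball of radius $2R$ in $G$ induces a tree. We call the vertices of $A$ \emph{marked}, and define the \emph{weight} of a set $X$ to be $w(X)=|X \cap A|$.

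We will use induction on a rooted statement, combining the pieces of the graph through a concave power of their sizes. This is the scheme of \cite{FLS}, where the root is a single vertex. Here it is important to let the root be a whole subtree. Call $S$ a \emph{seed} if it induces a tree of radius at most $R$. We prove the following.

\begin{description}
\item[($*$)] If $G=(V,E)$ is connected and has girth at least $g$, and $S$ is a seed, then there is an induced tree $T \supset S$ with $w(T \setminus S) \geq w(V \setminus S)^\gamma$.
\end{description}

Theorem \ref{thm:girth} follows by taking $S$ to be one marked vertex, because $1+(|A|-1)^\gamma \geq |A|^\gamma$. The induction is on $|V \setminus S|$, and the statement is trivial if $w(V \setminus S)=0$.

Let $N(S)$ be the set of vertices outside $S$ which have a neighbor in $S$. The vertices within distance $R$ of $S$ form a connected subset of a ball of radius $2R$, so they induce a tree. Deleting $S$ from this tree leaves one component $B(b)$ for each $b \in N(S)$. We view $B(b)$ as a tree rooted at $b$, and write $B_r(b)$ for the set of its vertices at distance $r$ from $S$. Thus $B_1(b)=\{b\}$, and there is exactly one edge between $B(b)$ and $S$. If $r<R$, then every neighbor in $G$ of a vertex of $B_r(b)$ lies in $S \cup B_1(b) \cup \dots \cup B_{r+1}(b)$.

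\begin{definition}
  A \textbf{limb} at $b \in N(S)$ is a connected set $Z \subset V \setminus S$ such that $Z \cap N(S) = \{b\}$ and $Z \cap B(b)$ is connected. Its \textbf{parts} are the single vertices of $Z \cap B(b)$ and the components of $Z \setminus B(b)$.
\end{definition}

\begin{lemma}
  \label{lem:main}
  There is a family of disjoint limbs, with no edges between different limbs, whose parts $X$ satisfy $\sum_X w(X)^\gamma \geq w(V \setminus S)^\gamma$.
\end{lemma}

To deduce ($*$), take such a family. For a limb $Z$ at $b$, the set $S_Z = Z \cap B(b)$ is a subtree of $B(b)$ containing $b$, so it is a seed. The union of $S$ and all the $S_Z$ is an induced tree $T_0$. For each component $X$ of $Z \setminus S_Z$, the graph $S_Z \cup X$ is connected, and $|X|<|V \setminus S|$. The induction hypothesis therefore gives an induced tree $T_X$ with $S_Z \subset T_X \subset S_Z \cup X$ and $w(T_X \cap X) \geq w(X)^\gamma$.

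There are no edges between different components $X$, and all neighbors of $X$ in $T_0$ belong to $S_Z$. Hence the union $T$ of $T_0$ and all the $T_X$ is an induced tree. Each of the remaining parts is a single vertex of $T_0$, and has weight $0$ or $1$. So $w(T \cap X) \geq w(X)^\gamma$ for every part $X$, and summing these inequalities gives ($*$).

\section{Main lemma}
\label{sec:main-lemma}

In this section we write $n = w(V \setminus S)$, and we may assume that $n>0$. Define the \emph{surplus} of a number $0 \leq x \leq n$ by
\begin{displaymath}
  \sigma(x) = x^\gamma n^\epsilon - x.
\end{displaymath}
For a set $X$, we abbreviate $\sigma(w(X))$ to $\sigma(X)$. The function $\sigma$ is nonnegative and subadditive, and
\begin{equation}
  \label{eq:surplus}
  \sigma(x) \ \geq \ (2^\epsilon-1)x \ \geq \ \tfrac{2}{3}\epsilon x \qquad \text{for } x \leq n/2.
\end{equation}
If a family of disjoint limbs misses a subset of $V \setminus S$ of weight $L$, then its parts satisfy $n^\epsilon \sum_X w(X)^\gamma = n-L+\sum_X \sigma(X)$. So Lemma \ref{lem:main} asks for a family whose total surplus is at least $L$.

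We will cut off one limb at a time, by discarding a layer of vertices. Ideally, the surplus of what lies before the layer pays for the layer itself. When no layer can be paid for in this way, the weights of the layers must grow quickly. Such ball-growing arguments go back to Awerbuch \cite{A}, and were used with a size-dependent growth rate by Seymour \cite{S}. The form that we need says that many \emph{pairs} of marked vertices then lie in different layers.

\begin{lemma}
  \label{lem:growth}
  Let $\kappa>0$, and let $0=z_0 \leq z_1 \leq \dots \leq z_{8m} \leq n/2$ satisfy $z_i - z_{i-1} \geq \kappa + \sigma(z_{i-1})/2$ for $1 \leq i \leq 8m$. Then $z_{6m}(z_{8m}-z_{6m}) \geq 8m\kappa n$.
\end{lemma}

\noindent \textbf{Proof.}\, Clearly $z_m \geq m\kappa$. For $i>m$, the inequality of arithmetic and geometric means gives
\begin{displaymath}
  z_i \ \geq \ z_{i-1} \cdot \frac{1+(n/z_{i-1})^\epsilon}{2} \ \geq \ z_{i-1} (n/z_{i-1})^{\epsilon/2}.
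\end{displaymath}
We use this in two ways. First, it says that $\log (n/z_i) \leq (1-\epsilon/2) \log (n/z_{i-1})$. As $(1-\epsilon/2)^{2m} < 1/2$, we get $z_{3m} \geq \sqrt{n z_m} \geq \sqrt{m \kappa n}$. Second, it implies that $z_i \geq 2^{\epsilon/2} z_{i-1}$. Hence $z_{6m} \geq 2^{3/2} z_{3m}$ and $z_{8m} \geq 2z_{6m}$. Together, these give $z_{6m}(z_{8m}-z_{6m}) \geq z_{6m}^2 \geq 8m\kappa n$. \hfill $\Box$

\vspace{2mm}

Any loss which is not paid for at once will be charged to these pairs. We will arrange that no pair is charged twice, and settle the accumulated charges at the end.

\subsection{Proof of Lemma \ref{lem:main}}

We maintain an induced subgraph $H$, initially equal to $G$. Each vertex that leaves $H$ is either placed in a limb or discarded. Call $b \in N(S)$ \emph{live} if it is still in $H$. The following conditions will hold throughout.
\begin{description}
\item[(i)] $H$ is connected, and contains $S$ and the set $B(b)$ for every live $b$.
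\item[(ii)] The limbs chosen so far have no edges to one another or to $H \setminus S$.
\end{description}
Each step will reduce the number of live vertices by one. When just one live vertex $b^*$ remains, the set $Z^* = H \setminus S$ is a limb at $b^*$ by (i). We add it to the family and stop.

For a live vertex $b$, let $U(b)$ consist of $B(b)$ and all components of $H \setminus B(b)$ except the one containing $S$. This set is connected. If $b'$ is another live vertex, then $B(b')$ is joined to $S$ outside $B(b)$, so $U(b)$ misses $B(b')$. It follows that $S \cup U(b)$ is a connected subset of $H \setminus B(b')$, and therefore $U(b)$ and $U(b')$ are disjoint.

\vspace{2mm}

\noindent \textbf{One step.}\, Suppose that there are at least two live vertices, and choose a live $b$ for which $w(U(b))$ is smallest. Write $U$, $B$, $B_r$ for $U(b)$, $B(b)$, $B_r(b)$. By disjointness, $w(U) \leq n/2$. Let $M = H \setminus U$, which is the component of $H \setminus B$ containing $S$.

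For $0 \leq r \leq R$, let $Q_r$ be the set of vertices of $U$ which are joined to $M$ by a path in $H$ that avoids $B_1 \cup \dots \cup B_r$. Then
\begin{displaymath}
  U = Q_0 \supset Q_1 \supset \dots \supset Q_R = \emptyset,
\end{displaymath}
and we call $Y_r = Q_{r-1} \setminus Q_r$ the $r$-th \emph{layer}. We record three facts.
\begin{description}
\item[(a)] Each component of $U \setminus B$ lies within one layer, and has a neighbor in $B$.
\item[(b)] If $p \in U \setminus Q_r$ has a neighbor in $Q_r \cup M$, then $p \in B_1 \cup \dots \cup B_r$.
\item[(c)] For $1 \leq r \leq R$, the only possible edge between $U \setminus Q_{r-1}$ and $Q_r \cup M$ is the edge from $b$ to $S$.
\end{description}
The first two follow from the definitions and the connectivity of $H$. For the third, let $p \in U \setminus Q_{r-1}$ be adjacent to $q \in Q_r \cup M$. By (b), $p \in B_1 \cup \dots \cup B_{r-1}$, so $q \in S \cup B_1 \cup \dots \cup B_r$. This forces $q \in S$ and $p=b$.

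Let $W = U \setminus Q_m$ be the union of the first $m$ layers. For each component $K$ of $Q_m$, define
\begin{displaymath}
  \kappa(K) = \min_{m < r \leq R} \Big( w(K \cap Y_r) - \tfrac{1}{2}\sigma(K \setminus Q_{r-1}) \Big),
\end{displaymath}
and let $r(K)$ attain the minimum. We partition $U$ into three sets $Z$, $D$, $Q$ in one of two ways.

\begin{description}
\item[Case 1.] If $\sum_K \kappa(K) \leq \sigma(W)/2$, we cut each $K$ at its own layer. That is,
\begin{displaymath}
  Z = W \cup \bigcup_K (K \setminus Q_{r(K)-1}), \quad D = \bigcup_K (K \cap Y_{r(K)}), \quad Q = \bigcup_K (K \cap Q_{r(K)}).
\end{displaymath}
\item[Case 2.] Otherwise, let $Y_\ell$ be the lightest of $Y_1, \ldots, Y_m$, and put
\begin{displaymath}
  Z = U \setminus Q_{\ell-1}, \quad D = Y_\ell, \quad Q = Q_\ell.
\end{displaymath}
\end{description}
In both cases we discard $D$, add $Z$ to the family if it is nonempty, and replace $H$ by $M \cup Q$.

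Let us check that this is legitimate. The vertex $b$ leaves $H$, while $B(b') \subset M$ for every other live $b'$. Every vertex of $Q_r$ has a path to $M$ which stays in $Q_r$ until it reaches $M$. For $r \geq m$, such a path stays in a single component $K$. So $M \cup Q$ is connected, and (i) is preserved.

For (ii), we need that the only possible edge between $Z$ and $M \cup Q$ is the one from $b$ to $S$. In Case 2, this is (c). In Case 1, it follows for vertices of $W$ from (c) with $r=m+1$. For vertices of $K \cap Z$, it follows from (c) with $r=r(K)$, because there are no edges between different components of $Q_m$.

It remains to see that a nonempty $Z$ is a limb. Take $p \in Z \setminus \{b\}$. Let $p'$ be the parent of $p$ if $p \in B$, and any neighbor of $p$ in $H$ otherwise. Then $p' \in U$. Whenever $p \notin Q_r$, we also have $p' \notin Q_r$. Indeed, if $p \in B_1 \cup \dots \cup B_r$ then so is its parent, and if not then (b) applies. Thus the layer of $p'$ is no later than that of $p$. Moreover, if $p' \in Q_m$, then $p$ and $p'$ lie in the same component $K$. In both cases we conclude that $p' \in Z$. By (a), it follows that $Z \cap B$ is a subtree containing $b$, and that each component of $Z \setminus B$ is a component of $U \setminus B$ with a neighbor in this subtree. Finally, $b$ is the only vertex of $N(S)$ in $U$. So $Z$ is a limb at $b$.

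\vspace{2mm}

\noindent \textbf{The discarded weight.}\, Let $\Sigma$ be the total surplus of the parts of all limbs, including $Z^*$. Let $L_1$ and $L_2$ be the total weights discarded in steps of Case 1 and Case 2, respectively. We must show that $\Sigma \geq L_1+L_2$.

In a step of Case 1, the definition of $\kappa(K)$ gives
\begin{displaymath}
  w(D) \ \leq \ \frac{1}{2}\Big( \sigma(W) + \sum_K \sigma(K \setminus Q_{r(K)-1}) \Big).
\end{displaymath}
The sets on the right partition $Z$, and each is a union of parts of $Z$. By subadditivity, $w(D)$ is at most half of the total surplus of these parts. Therefore
\begin{equation}
  \label{eq:L1}
  L_1 \leq \Sigma/2.
\end{equation}

In a step of Case 2, inequality (\ref{eq:surplus}) gives
\begin{displaymath}
  w(D) \ \leq \ \epsilon\, w(W) \ \leq \ \tfrac{3}{2}\sigma(W) \ < \ 3\sum_K \kappa(K).
\end{displaymath}
In such a step, we \emph{charge} every unordered pair of marked vertices which lie in the same component $K$ but in different layers. If $\kappa(K)>0$, then Lemma \ref{lem:growth} applies to the numbers $z_i = w(K \setminus Q_{m+i})$, and shows that at least $8m\kappa(K)n$ pairs are charged inside $K$. So $w(D)$ is at most $3\epsilon/(8n)$ times the number of pairs charged in this step.

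The key point is that in Case 2 each component $K$ remains in $H$ in its entirety, and is never split afterwards. To see this, consider a later step, at a live vertex $b'$, before which $K \subset H$. Since $K$ is connected and misses $B(b')$, it lies inside one component of $H \setminus B(b')$. So either $K$ misses $U(b')$, or by (a) it lies within one layer of $U(b')$. In both situations, no pair inside $K$ is charged at this step, and $K$ stays in $H$ or leaves it as a whole. Also, if $K$ meets one of the components $K'$ of this later step, then $K \subset K'$.

Consequently, no pair is charged twice, and the components from steps of Case 2 which contain a given vertex form a chain. Let $\mu$ be the largest value of $w(U)$ over all steps, with $\mu=0$ if there were no steps. Each marked vertex then belongs to at most $\mu$ charged pairs, so there are at most $n\mu/2$ charged pairs in all. This gives
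\begin{equation}
  \label{eq:L2}
  L_2 \ \leq \ \frac{3\epsilon}{8n} \cdot \frac{n\mu}{2} \ \leq \ \frac{\epsilon \mu}{4}.
\end{equation}

At most one part has weight greater than $n/2$. If there is such a part $X_0$, let $y=n-w(X_0)$, and otherwise let $y=n$. We claim that $\mu \leq y$. We may assume that $X_0$ exists and that $\mu>0$. All limbs other than $Z^*$ have weight at most $n/2$, so $X_0$ is a part of $Z^*$. Consider the start of a step in which the chosen vertex $b$ had $w(U(b)) = \mu$. At that time $b^*$ was also live, so $w(U(b^*)) \geq \mu$ by the choice of $b$. Now $X_0$ is either a vertex of $B(b^*)$ or a connected subset of $H \setminus B(b^*)$. Hence it is either contained in $U(b^*)$ or disjoint from it. So $X_0$ misses one of the disjoint sets $U(b)$ and $U(b^*)$, which proves the claim.

Put $L=L_1+L_2$, and suppose that $\Sigma < L$. By (\ref{eq:L1}) and (\ref{eq:L2}), we have $L < L/2 + \epsilon y/4$, so $L < \epsilon y/2 \leq y/4$. The parts of weight at most $n/2$ have total weight $y-L \geq 3y/4$. But then (\ref{eq:surplus}) yields $\Sigma \geq \epsilon y/2 > L$. This contradiction shows that $\Sigma \geq L$, and the lemma follows. \hfill $\Box$

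\section{Graphs with an excluded minor}
\label{sec:minor}

When a minor is excluded, cycles can be broken one at a time. We rely on a theorem of Thomassen \cite{T}: for each $h$ there is an integer $c=c(h) \geq 3$ such that every graph with minimum degree at least $3$ and girth at least $c$ has a $K_h$-minor. As in \cite{GGH}, this yields long paths of vertices of degree $2$.

Let $k = \lfloor g/(4c) \rfloor$. By taking $C_h$ large, we may assume that $k \geq 2$. Define $\beta$ by $(k+1)^\beta = k$. Then $1-\beta \leq 1/(k \log (k+1))$, which is at most $C_h/(g \log g)$ for a suitable $C_h$. The reason for this choice is that
\begin{equation}
  \label{eq:thread}
  x_1^\beta + \dots + x_k^\beta \ \geq \ (x_0+x_1+\dots+x_k)^\beta \qquad \text{if } x_1, \ldots, x_k \geq x_0 \geq 0.
\end{equation}
Indeed, equality holds when all the $x_i$ are equal, and by concavity the difference between the two sides is nondecreasing in each of $x_1, \ldots, x_k$.

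We prove that if $G$ is as in Theorem \ref{thm:minor}, and its vertices carry arbitrary weights $w(v) \geq 0$, then it has an induced tree $T$ with
\begin{displaymath}
  \sum_{v \in T} w(v)^\beta \ \geq \ \Big( \sum_{v \in G} w(v) \Big)^\beta.
\end{displaymath}
The theorem is the case in which $w$ is the indicator function of $A$. We use induction on the number of vertices, starting from the trivial case of a single vertex.

Suppose first that $G$ has a vertex $u$ of degree $1$, with neighbor $a$. Delete $u$, add its weight to that of $a$, and apply the induction hypothesis. If the resulting tree contains $a$, add $u$ to it. Since $x^\beta$ is subadditive, this tree is as required.

We may therefore assume that $G$ has minimum degree at least $2$. Then it has a $2$-connected block $F$ containing at most one cut vertex of $G$. We claim that $F$ has a path on $4k$ vertices, each of degree $2$ in $F$. This is clear if $F$ is a cycle. Otherwise, if the claim failed, $F$ would be a subdivision of a multigraph of minimum degree at least $3$, with every edge replaced by a path of length at most $4k$. That multigraph would have girth at least $g/(4k) \geq c$. So it would be simple and have a $K_h$-minor, which is impossible.

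Avoiding the cut vertex, we find $2k$ consecutive vertices on a cycle of $G$, all of degree $2$ in $G$. Let $u$ be the lightest of them. At least $k$ of the others lie on the same side of $u$. Let $P$ be the path formed by the first $k$ vertices on that side, and let $a$ be the next vertex of the cycle. Delete $u$ and $P$, and add their total weight to that of $a$. The remaining graph is connected, so the induction hypothesis gives an induced tree $T'$ in it.

If $a \notin T'$, then we can take $T=T'$. If $a \in T'$, then $T=T' \cup P$ is an induced tree, because the only neighbors of $P$ are $a$ and $u$. By subadditivity and (\ref{eq:thread}), the contribution of $a$ to the sum for $T'$ is
\begin{displaymath}
  \Big( w(a) + w(u) + \sum_{v \in P} w(v) \Big)^\beta \ \leq \ w(a)^\beta + \sum_{v \in P} w(v)^\beta.
\end{displaymath}
So $T$ satisfies the desired inequality, and Theorem \ref{thm:minor} is proved. \hfill $\Box$

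\section{Concluding remarks}

For each fixed girth, the problem is governed by a single exponent, and that exponent gives a valid lower bound for every $n$.

\begin{claim*}
  The limit $\alpha(g) = \lim_{n \rightarrow \infty} \frac{\log \tau(n,g)}{\log n}$ exists, and $\tau(n,g) \geq n^{\alpha(g)}$ for all $n$.
\end{claim*}

\noindent \textbf{Proof.}\, Fix $N \geq 2$, and apply (\ref{eq:product}) to a graph $F$ attaining $\tau(N,g)$. This shows that the upper limit of the sequence is at most its $N$-th term. Hence the sequence converges to its infimum. \hfill $\Box$

\vspace{2mm}

In this notation, we have shown that
\begin{displaymath}
  \frac{1}{4} \ \leq \ g\,(1-\alpha(g)) \ \leq \ 74.
\end{displaymath}
We have not tried to optimize either constant, and it would be interesting to know whether the middle expression has a limit. Since trees are bipartite, every lower bound on $\alpha(g)$ also bounds from below the independence number of graphs of girth $g$. So an exact answer may require progress on the Ramsey problem for short cycles versus cliques.

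At the other end of the range, $\alpha(4)=1/2$ by \cite{FLS, MS}, while our proof gives $\alpha(g) \geq 2/3$ for $g \geq 111$. We do not know the smallest girth for which $\alpha(g)$ exceeds $1/2$.

\end{document}
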